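\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\bA{\mathbf A}
\def\ls{\lesssim}
\def\ep{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\va{\varphi}
\def\dist{\operatorname{dist}}
\def\uloc{L^2_{\rm uloc}}
\def\br#1{\langle #1\rangle}

\begin{document}
\title{Schatten classes and commutators of Paley--Wiener projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the Fourier projection onto a bounded Lipschitz domain in $\R^n$, $n\ge2$, for instance the ball multiplier. The symbols $b$ for which $[b,P]$ lies in the Schatten class $S_p$ are characterized for all $0<p<\infty$ by their local mean oscillations. The criterion is a Littlewood--Paley condition of Besov type precisely when $p>(n-1)/n$. As an application, the entanglement entropy of free fermions is determined, up to constants, for every finite union of unit lattice cubes.
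\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $\Om\subset\R^n$ be measurable, and let $P$ be the orthogonal projection of $L^2(\R^n)$ defined by $\widehat{Pf}=\chi_\Om\hat f$. Its commutator with a function $b$ is
\[
[b,P]f:=bPf-P(bf).
\]
When $n=1$ and $\Om$ is a half-line, $[b,P]$ belongs to the Schatten class $S_p$ if and only if $b$ is in the Besov space $B^{1/p}_{p,p}$. This is due to Peller for $1\le p<\infty$, and to Peller and Semmes for $0<p<1$; see \cite{Peller,Semmes}. For Calder\'on--Zygmund operators on $\R^n$, the corresponding problem was solved by Janson--Wolff \cite{JW}, and Rochberg--Semmes \cite{RS} related the singular values to the mean oscillations of $b$. For the Paley--Wiener space of an interval, Schatten class criteria are found in the work of Rochberg \cite{Rochberg} and Bessonov \cite{Bessonov}.

Much less is known when $n\ge2$ and $\Om$ is bounded. Then $P$ is not a Calder\'on--Zygmund operator, and for the ball it is unbounded on $L^q$ for all $q\ne2$ \cite{Fefferman}. Peng \cite{Peng} and Bampouras--Perfekt \cite{BP} obtained criteria for a different operator, the small Hankel operator with kernel $\hat b(\xi+\eta)$ on $\Om\times\Om$, for convex $\Om$ and certain $p\ge1$. Schatten norms of $[b,P]$, especially for small $p$, govern trace formulas for truncated Wiener--Hopf operators, the eigenvalues of Fourier concentration operators, and the entanglement entropy of free fermions \cite{LSS}. Upper bounds for them are known for smooth symbols and for characteristic functions of regular sets; see Sobolev \cite{Sobolev}, Marceca--Romero--Speckbacher \cite{MRS}, Kulikov--Dam Larsen \cite{KL} and \cite{Plunge}. To our knowledge, no necessary and sufficient condition was known for any $p\neq2$, even for the disc. We give one for every $0<p<\infty$.

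From now on $n\ge2$ and $\Om$ is bounded. Let $\cD_i$ be the family of dyadic cubes of side length $2^i$, and let $\cD:=\bigcup_{i\ge0}\cD_i$. Symbols are complex-valued and belong to
\[
\uloc:=\Big\{b:\ \sup_{Q\in\cD_0}\|b\|_{L^2(Q)}<\infty\Big\}.
\]
If $|\Om|>0$, these are exactly the functions for which $bP$ is bounded. We interpret $Pb$ as $(\bar bP)^*$.

\begin{definition}\label{d-osc}
Let $\lambda:=6^{-n-1}$, let $k\ge1$, and let $\mathcal P_k$ be the space of polynomials of degree less than $k$. The local mean oscillation of $b$ over a cube $Q$ is
\[
a^k_\lambda(b;Q):=\inf_{\pi\in\mathcal P_k}\big((b-\pi)\chi_Q\big)^*(\lambda|Q|),
\]
where $f^*(t):=\inf\{s\ge0:|\{|f|>s\}|\le t\}$. For $Q\in\cD$ with side length $l_Q$, put
\[
o(Q):=a^k_\lambda(b;3Q)\ \text{ if } l_Q>1,\qquad
o(Q):=\inf_{\pi\in\mathcal P_k}\|b-\pi\|_{L^2(3Q)}\ \text{ if } l_Q=1.
\]
\end{definition}

For $k=1$, $a^k_\lambda$ is the oscillation of John and Str\"omberg \cite{Stromberg}.

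\begin{definition}\label{d-type}
Let $0<p_0\le p_1<\infty$. A function $\Phi:[0,\infty)\to[0,\infty)$ is of type $(p_0,p_1)$ if $\Phi(0)=0$, $\Phi(1)>0$, $\Phi(s)/s^{p_0}$ is non-decreasing and $\Phi(s)/s^{p_1}$ is non-increasing. For a bounded operator $T$ with singular values (approximation numbers) $s_1(T)\ge s_2(T)\ge\cdots$, and for $b\in\uloc$, put
\[
\cN_\Phi(T):=\sum_{l\ge1}\Phi(s_l(T)),\qquad
\cO_\Phi(b):=\sum_{Q\in\cD}l_Q^{\,n-1}\Phi(o(Q)).
\]
\end{definition}

The first main result is the lower bound.

\begin{theorem}\label{t-nec}
Let $\Om$ be a bounded Lipschitz domain, let $\Phi$ be of type $(p_0,p_1)$, and let $k>1/p_0$. There is a constant $C=C(\Om,k,p_0,p_1)$ such that for all $b\in\uloc$,
\[
\cO_\Phi(b)\le C\,\cN_\Phi([b,P]).
\]
\end{theorem}

For the converse we only need the condition
\begin{equation}\label{e-mink}
|\{\xi:\dist(\xi,\partial\Om)<r\}|\le C_\Om\, r\qquad(0<r\le1),
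\end{equation}
which every bounded Lipschitz domain satisfies.

\begin{theorem}\label{t-suf}
Let $\Om$ be a bounded measurable set satisfying \eqref{e-mink}, let $\Phi$ be of type $(p_0,p_1)$, and let $k\ge1$. There is a constant $C=C(\Om,k,p_0,p_1)$ such that for all $b\in\uloc$,
\[
\cN_\Phi([b,P])\le C\,\cO_\Phi(b).
\]
\end{theorem}

In this sense the singular values of $[b,P]$ behave like the numbers $o(Q)$, each repeated $l_Q^{n-1}$ times. To compare with Peller's theorem, fix a radial $\va\in C_c^\infty(\{|\xi|<2\})$ that equals $1$ near $\{|\xi|\le1\}$, and put $\Delta_j:=\va(2^jD)-\va(2^{j+1}D)$.

\begin{corollary}\label{c-sp}
Let $\Om$ be a bounded Lipschitz domain, $0<p<\infty$, $k>1/p$ and $b\in\uloc$.
\begin{enumerate}
\item[(i)] $\|[b,P]\|_{S_p}^p\sim\sum_{Q\in\cD}l_Q^{n-1}o(Q)^p$.
\item[(ii)] $\sup_{l\ge1}l\,s_l([b,P])^p\sim\sup_{t>0}t^p\sum_{o(Q)>t}l_Q^{n-1}$.
\item[(iii)] If $p>(n-1)/n$, then
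\begin{equation}\label{e-besov}
\|[b,P]\|_{S_p}^p\sim\sum_{Q\in\cD_0}\|b-\va(D)b\|_{L^2(Q)}^p+\sum_{j\ge0}2^{-j}\|\Delta_jb\|_{L^p}^p .
\end{equation}
If $p\le(n-1)/n$, then \eqref{e-besov} fails for every Schwartz function $b$ with $\int b\ne0$.
\end{enumerate}
\end{corollary}

For a set $F$ of finite measure, the R\'enyi entanglement entropy of order $\alpha>0$ is $S_\alpha(F):=\operatorname{Tr}h_\alpha(\chi_FP\chi_F)$, where $h_\alpha(t):=(1-\alpha)^{-1}\log(t^\alpha+(1-t)^\alpha)$ and $h_1$ is defined by continuity in $\alpha$. Its asymptotics along the dilates of a fixed regular set were found in \cite{LSS}. The next estimate is uniform in the shape of the set.

\begin{corollary}\label{c-ent}
Let $\Om$ be a bounded Lipschitz domain and $\alpha>0$. For every finite union $F$ of cubes of $\cD_0$,
\[
S_\alpha(F)\sim\sum\Big\{l_Q^{n-1}:\ Q\in\cD,\ \lambda<\frac{|F\cap3Q|}{|3Q|}<1-\lambda\Big\},
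\]
with constants depending only on $\Om$ and $\alpha$.
\end{corollary}

Section \ref{s2} collects inequalities for singular values and for band-limited functions. In Section \ref{s3} we show that $\cO_\Phi(b)$ is equivalent to the cost of decomposing $b$ into band-limited pieces, and that this cost is controlled by the behaviour of $b$ along $n$ independent directions.

Theorem \ref{t-nec} is proved in Section \ref{s4}. As in \cite{Peller,Semmes}, we test the commutator on a sparse system of wave packets and absorb the off-diagonal part. For small $p$ the interaction between different parts of $\partial\Om$ is hard to absorb. We therefore use packets whose spectra are thin boxes tangent to $\partial\Om$, which measure $b$ along the normal lines. Subsection \ref{s4.1} gives lower estimates for the diagonal part, Subsection \ref{s4.2} gives upper estimates for the rest, and Subsection \ref{s4.3} combines them. Section \ref{s5} contains the proofs of Theorem \ref{t-suf} and of the corollaries.

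Let $H_b:=(1-P)bP$ be the big Hankel operator. Then $[b,P]=H_b-H_{\bar b}^*$, and
\begin{equation}\label{e-hankel}
\cN_\Phi([b,P])=\cN_\Phi(H_b)+\cN_\Phi(H_{\bar b}).
\end{equation}
The two terms are equal if $b$ is real or if $\Om=-\Om$, so in these cases our results also describe $H_b$. We do not settle the endpoint $p=\infty$, that is, the description of the operator norm and of compactness.

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $\rho(D)$ for the Fourier multiplier with symbol $\rho$. The spectrum of $f$ is the support of $\hat f$. Also $B(r):=\{|\xi|\le r\}$, $\br x:=1+|x|$ and $Q_y:=y+[0,1)^n$. Unless otherwise indicated, the constants in $\ls$ and $\sim$ depend only on $n,\Om,k,p_0,p_1$ and on fixed auxiliary functions and exponents. The letter $N$ denotes an arbitrarily large exponent.

\section{Preliminaries}\label{s2}

Fix $\Phi$ of type $(p_0,p_1)$; we may assume $p_1\ge1$. Fix $\gamma\in(0,1]$ with $\gamma<p_0$. We drop the subscript $\Phi$ and put
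\[
I(f):=\int\Phi(|f|),\qquad X(f):=\sum_{Q\in\cD_0}\Phi\big(\|f\|_{L^2(Q)}\big).
\]

\subsection{Some inequalities for singular values}
We have $\Phi(ts)\le\max\{t^{p_0},t^{p_1}\}\Phi(s)$. Hence $\cN(ATB)\ls\cN(T)$ if $\|A\|,\|B\|\ls1$. Moreover $\cN(T^*)=\cN(T)$, $\cN$ is additive on orthogonal direct sums, and $\cN(T)<\infty$ implies $T\in S_{p_1}$. Recall that $\|\cdot\|_{S_\gamma}^\gamma$ is subadditive \cite[Theorem 11.5.9]{BSbook}.

\begin{lemma}\label{l-sum}
Let $K\ge1$. The following hold with constants depending also on $K$, for weakly convergent series of operators.
\begin{enumerate}
\item[(i)] Let $x_i,w_i\ge0$. If for each $t>0$ one can write $T=T'+T''$ with $\|T'\|\le Kt$ and $\|T''\|_{S_\gamma}^\gamma\le\sum_{x_i>t}w_ix_i^\gamma$, then $\cN(T)\ls\sum_iw_i\Phi(x_i)$.
\item[(ii)] If $\ep_i\ge0$ and $\sum\ep_i\le K$, then $\cN(\sum\ep_iT_i)\ls\sum\ep_i^\gamma\cN(T_i)$.
\item[(iii)] If $0<\ep_i\le1$ and $\sum\ep_i\le K$, then $\cN(\sum T_i)\ls\sum\ep_i^{-p_1}\cN(T_i)$.
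\end{enumerate}
\end{lemma}

\begin{proof}
In (i), at most $t^{-\gamma}\|T''\|_{S_\gamma}^\gamma$ singular values of $T$ exceed $2Kt$. Since $\gamma<p_0$,
\[
\cN(T)\le\sum_{t\in2^{\Z}}\Phi(4Kt)\sum_{x_i>t}w_i(x_i/t)^\gamma\ls\sum_iw_i\Phi(x_i).
\]
For (ii), split the Schmidt expansion of each $T_i$ at height $t$ and apply (i). For (iii), apply (ii) to the operators $T_i/\ep_i$.
\end{proof}

In particular, for each fixed $\eta>0$,
\begin{equation}\label{e-geom}
\cN\Big(\sum_{i\ge0}T_i\Big)\ls\sum_{i\ge0}2^{\eta i}\cN(T_i).
\end{equation}
Parts (ii), (iii) and \eqref{e-geom} apply to numbers, and hence also to $I$ and $X$. We use them for finite sums without comment.

The next lemma extracts the diagonals of an almost diagonal matrix.

\begin{lemma}\label{l-band}
Let $Z:\ell^2(\Z^n)\to\bigoplus_{y\in\Z^n}\mathcal H_y$ be bounded, where the $\mathcal H_y$ are Hilbert spaces. Let $z_{y',y}$ be the component in $\mathcal H_{y'}$ of the image of the basis vector $e_y$, and put $\Sigma(d):=\sum_y\Phi(\|z_{y+d,y}\|)$. Suppose that $\Sigma(d)\le C_N\br d^{-N}\beta$ for all $d$ and $N$, where $\beta<\infty$. Then for every $\ep>0$,
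\[
\sum_{d\in\Z^n}\br d^{(n+1)p_1}\Sigma(d)\le C_\ep\,\cN(Z)+\ep\beta,
\]
where $C_\ep$ depends only on $\ep,n,p_0,p_1$ and the constants $C_N$.
\end{lemma}

\begin{proof}
By the decay assumption, it suffices to prove such a bound for a single $\Sigma(d_0)$. Let $L\ge1$ be an integer and $\tau\in\Z^n/L\Z^n$. Let $Z_d^\tau$ send $e_y$ to $z_{y+d,y}$ if $y\in\tau$, and to $0$ otherwise. The compression of $Z$ to the columns in $\tau$ and the rows in $\tau+d_0$ equals $\sum_{d\in d_0+L\Z^n}Z_d^\tau$. By Lemma \ref{l-sum}(iii),
\[
\cN(Z^\tau_{d_0})\ls\cN(Z)+\sum_{|d-d_0|\ge L}\br d^{(n+1)p_1}\cN(Z_d^\tau).
\]
Since $\sum_\tau\cN(Z_d^\tau)=\Sigma(d)$, it remains to sum over $\tau$ and take $L$ large.
\end{proof}

\subsection{Band-limited functions}
Let $\theta$ be a Schwartz function on $\R$ with $\hat\theta=1$ on $[-\frac13,\frac13]$ and $\hat\theta=0$ outside $[-\frac12,\frac12]$. We denote its tensor powers by the same letter. For a bounded continuous $F$ on $\R^d$, $d\in\{1,n\}$, put
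\[
S_{h,\tau}F(x):=\sum_{y\in\tau+h\Z^d}F(y)\,\theta\Big(\frac{x-y}h\Big).
\]
This function is bounded and has spectrum in $[-\frac1{2h},\frac1{2h}]^d$. By the sampling theorem, it equals $F$ if $F$ has spectrum in $[-\frac1{4h},\frac1{4h}]^d$. Lemma \ref{l-sum}(ii) gives $I(S_{h,\tau}F)\ls h^d\sum_{y\in\tau+h\Z^d}\Phi(|F(y)|)$, and therefore
\begin{equation}\label{e-avg}
h^{-d}\int_{[0,h]^d}I(S_{h,\tau}F)\,d\tau\ls I(F).
\end{equation}
The use of shifted sampling operators in place of convolutions in $L^p$, $p<1$, is due to Runovskii \cite{Runovskii}.

\begin{lemma}\label{l-samp}
Let $F$ be a bounded function on $\R^d$ with spectrum in $[-\frac1{4h},\frac1{4h}]^d$.
\begin{enumerate}
\item[(i)] If $R$ runs over the cubes of the grid $h\Z^d$, then for each fixed multi-index $\alpha$,
\[
h^d\sum_R\Phi\big(h^{|\alpha|}\sup_R|\partial^\alpha F|\big)\ls I(F)\sim h^d\sum_{y\in h\Z^d}\Phi(|F(y)|).
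\]
\item[(ii)] If $t\ge h$ and $K_t:=t^{-d}K(\cdot/t)$, then $I(F*K_t)\ls(t/h)^{d(1-\gamma)}I(F)$, uniformly for $K$ in a bounded set of Schwartz functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate the identity $F=S_{h,\tau}F$ and apply Lemma \ref{l-sum}(ii). This bounds the left side of (i) by a multiple of $h^d\sum_{y\in\tau+h\Z^d}\Phi(|F(y)|)$ for every $\tau$. Averaging in $\tau$ gives the inequality in (i), and the case $\alpha=0$ then gives the equivalence.

For (ii), write $F*K_t=\sum_{y\in h\Z^d}F(y)w_y$, where $|w_y(x)|\ls(h/t)^d\br{(x-y)/t}^{-N}$. Then $\sum_y|w_y|\ls1$ and $\int|w_y|^\gamma\ls h^d(t/h)^{d(1-\gamma)}$. Now use Lemma \ref{l-sum}(ii) and part (i).
\end{proof}

If $\nu$ is a unit vector, a multiplier $\rho(\nu\cdot D)$ acts by convolution on the lines parallel to $\nu$. We estimate it by applying Lemma \ref{l-samp}(ii) with $d=1$ on each line.

Finally, let $\rho$ be smooth and bounded together with all its derivatives. Multiplying the kernel of $\rho(D)$ by a smooth bump around $y-z$ and integrating by parts, we get
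\begin{equation}\label{e-off}
\|\chi_{Q_y}\rho(D)\chi_{Q_z}\|\ls\br{y-z}^{-N}.
\end{equation}
Thus $\rho(D)$ acts on $\uloc$. Also $|\va(D)f(x)|\ls\sum_z\br{x-z}^{-N}\|f\|_{L^2(Q_z)}$. By Lemma \ref{l-sum}(ii),
\begin{equation}\label{e-X}
X(\rho(D)f)\ls X(f),\qquad I(\va(D)f)\ls X(f).
\end{equation}

\section{Band-limited decompositions and local mean oscillations}\label{s3}

\begin{definition}
A decomposition of $b\in\uloc$ is an identity $b=c+b_0+\sum_{i\ge1}b_i$, where $c$ is a constant, the functions $b_i$, $i\ge1$, are bounded with spectrum in $B(2^{-i})$, and their series converges uniformly. Its cost is
\[
\bA:=X(b_0)+\sum_{i\ge1}2^{-i}I(b_i).
\]
We denote by $\cA(b)=\cA_\Phi(b)$ the infimum of the costs, with $\inf\emptyset=\infty$.
\end{definition}

By Lemma \ref{l-samp}(i), $\Phi(\|b_i\|_\infty)\ls2^{-i(n-1)}\bA$. Since $n\ge2$, the uniform convergence is automatic when $\bA<\infty$. We will also use the fact that a bounded function with spectrum in $\{0\}$ is constant.

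Equivalences of the following kind are familiar from the theory of Besov spaces \cite{DP,HN}. For $k=1$, comparing the medians on nested cubes through local mean oscillations, and gluing them into an approximant, is the method by which Guo--Wu--Yang \cite{GWY} describe ${\rm CMO}(\R^n)$.

\begin{theorem}\label{t-osc}
For $b\in\uloc$ we have $\cA(b)\ls\cO(b)$. If $k>1/p_0$, then also $\cO(b)\ls\cA(b)$.
\end{theorem}

\begin{proof}
We start with the second assertion. Take a decomposition of finite cost $\bA$. For $Q\in\cD_j$, let $\pi\in\mathcal P_k$ be the Taylor polynomial of $c+\sum_{i>j}b_i$ at the center of $Q$, and let $r(Q)$ be the supremum of the Taylor remainder on $3Q$. Then
\[
r(Q)\ls\sum_{i>j}2^{-(i-j)k}\sup_{3Q}2^{ik}|\nabla^kb_i|.
\]
Lemma \ref{l-samp}(i) gives $\sum_{Q\in\cD_j}\Phi(\sup_{3Q}2^{ik}|\nabla^kb_i|)\ls2^{-jn}I(b_i)$ for $i>j$. Using \eqref{e-geom} with $\eta=(kp_0-1)/2$, we get
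\[
\sum_{Q\in\cD}l_Q^{n-1}\Phi(r(Q))\ls\sum_{j\ge0}\sum_{i>j}2^{(i-j)(1+\eta-kp_0)}2^{-i}I(b_i)\ls\bA.
\]
For $j=0$ we have $o(Q)\ls r(Q)+\|b_0\|_{L^2(3Q)}$, which is enough.

For $j\ge1$ put
\[
G_j:=(2/\lambda)^{1/2}\sum_{Q'\in\cD_0}\|b_0\|_{L^2(Q')}\chi_{Q'}+\sum_{1\le i\le j}|b_i|.
\]
By Chebyshev's inequality, $|b-\pi|\le r(Q)+G_j$ on $3Q$ outside a set of measure at most $\lambda|3Q|/2$. Hence $o(Q)\le r(Q)+(G_j\chi_{3Q})^*(\lambda|3Q|/2)$. Since $t\,\Phi(f^*(t))\le I(f)$, the last term contributes to $\cO(b)$ at most a multiple of
\[
\sum_{j\ge1}2^{-j}I(G_j)\ls\sum_{j\ge1}2^{-j}\Big(2^{j/2}X(b_0)+\sum_{1\le i\le j}2^{(j-i)/2}I(b_i)\Big)\ls\bA.
\]

For the first assertion, assume $\cO(b)<\infty$. We use the Remez inequality \cite{BG}: for polynomials of bounded degree,
\begin{equation}\label{e-remez}
\sup_Q|\pi|\ls\sup_F|\pi|\qquad\text{if }F\subset Q,\ |F|\ge|Q|/2.
\end{equation}
It shows that the infimum defining $o(Q)$ is attained, say at $\pi_Q$. For every $Q\in\cD$, $|b-\pi_Q|\ls o(Q)$ on $3Q$ outside a set of measure at most $\lambda|3Q|$.

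For $Q\in\cD_i$, let $\tilde o(Q)$ be the sum of $o(Q')$ over all $Q'\in\cD_i\cup\cD_{i+1}$ with $Q\subset3Q'$. Then $\sum_Ql_Q^{n-1}\Phi(\tilde o(Q))\ls\cO(b)$, and so $\sup_{Q\in\cD_i}\tilde o(Q)$ decays geometrically in $i$. The exceptional sets of $Q$ and of such a $Q'$ cover at most a third of $Q$. Thus \eqref{e-remez} gives $\sup_Q|\pi_Q-\pi_{Q'}|\ls\tilde o(Q)$.

Let $\{\phi_Q\}_{Q\in\cD_i}$ be a standard smooth partition of unity with $\phi_Q$ supported in $2Q$. Put $f_i:=\sum_{Q\in\cD_i}\phi_Q\pi_Q$ and $d_i:=f_i-f_{i+1}$. Subtracting $\pi_Q$ from $f_i$ and $f_{i+1}$, we see that on $Q\in\cD_i$,
\begin{equation}\label{e-atoms}
|\partial^\alpha d_i|\le C_\alpha2^{-i|\alpha|}\tilde o(Q),\qquad|\nabla^kf_i|\ls2^{-ik}\tilde o(Q).
\end{equation}
Also $\|b-f_0\|_{L^2(Q)}\le\tilde o(Q)$ for $Q\in\cD_0$. Therefore $f_i$ converges uniformly to a polynomial, which lies in $\uloc$ and so is a constant $c$. Hence $b=c+(b-f_0)+\sum_{i\ge0}d_i$.

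Put $\va_0:=1$ and $\va_j:=\va(2^{j+1}\cdot)$ for $j\ge1$. Split $d_i=\sum_{j=0}^id_{i,j}$, where $d_{i,i}:=\va_i(D)d_i$ and $d_{i,j}:=(\va_j-\va_{j+1})(D)d_i$ for $j<i$. For $j\ge1$ the spectrum of $d_{i,j}$ lies in $B(2^{-j})$. The symbols $\va_j-\va_{j+1}$ vanish near the origin, so \eqref{e-atoms} and Taylor's formula yield
\[
|d_{i,j}(x)|\ls2^{-N(i-j)}\sum_{Q\in\cD_i}\br{2^{-i}\dist(x,Q)}^{-N}\tilde o(Q).
\]
By Lemma \ref{l-sum}(ii), both $I(d_{i,j})$ and $X(d_{i,j})$ are
\[
\ls2^{-Np_0(i-j)}2^{in}\sum_{Q\in\cD_i}\Phi(\tilde o(Q)).
\]
Set $b_0:=b-f_0+\sum_id_{i,0}$ and $b_j:=\sum_{i\ge j}d_{i,j}$. By \eqref{e-geom}, this decomposition has cost $\ls\cO(b)$.
\end{proof}

We next bound $\cA$ by one-dimensional quantities. Fix a smooth $w\ge0$ on $\R$ with $\{w>0\}=(2,8)$, and put $\psi:=w*w$. Then $\psi\ge0$ and $\{\psi>0\}=(4,16)$.

\begin{proposition}\label{p-dir}
Let $\nu_1,\dots,\nu_n$ be unit vectors such that
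\begin{equation}\label{e-indep}
\max_l|\eta\cdot\nu_l|\ge c_1|\eta|\qquad(\eta\in\R^n)
\end{equation}
for some $c_1>0$. If $f$ is bounded and has spectrum in $B(1)$, then, with a constant depending also on $c_1$,
\[
\cA(f)\ls\sum_{l=1}^n\sum_{\pm}\sum_{j\ge1}2^{-j}I\big(\psi(\pm2^j\nu_l\cdot D)f\big).
\]
\end{proposition}

\begin{proof}
Denote the right side by $Y$ and assume it is finite. Choose a smooth $\vartheta$ supported in $[-7,7]$ with $\vartheta=1$ on $[-5,5]$. Then $\vartheta(s/2)-\vartheta(s)=\rho(s)(\psi(s)+\psi(-s))$ with $\rho\in C_c^\infty(\R)$. Put $F_{j,l}:=f-\vartheta(2^j\nu_l\cdot D)f$, so that $F_{0,l}=0$. By telescoping, Lemma \ref{l-samp}(ii) and \eqref{e-geom},
\[
I(F_{j,l})\ls\sum_\pm\sum_{1\le i\le j}2^{(j-i)/2}I\big(\psi(\pm2^i\nu_l\cdot D)f\big).
\]
Hence $\sum_l\sum_{j\ge1}2^{-j}I(F_{j,l})\ls Y$.

Use the coordinates $x=\sum y_l\nu_l$. For fixed $j$, let $S_l$ be the operator $S_{h,\tau_l}$ in the variable $y_l$, with $h=2^{j-5}$. It reproduces $\vartheta(2^j\nu_l\cdot D)f$. So $f_j:=S_1\cdots S_nf$ satisfies
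\[
f-f_j=\sum_{l=1}^nS_1\cdots S_{l-1}(1-S_l)F_{j,l}.
\]
Applying \eqref{e-avg} in each variable, we can choose $\tau_1,\dots,\tau_n$ such that $I(f-f_j)\ls\sum_lI(F_{j,l})$.

By \eqref{e-indep}, $f_j$ has spectrum in $B(2^{j_1-j})$ for some integer $j_1=j_1(c_1)\ge0$. Put $b_0:=f-f_{j_1+1}$ and $b_i:=f_{j_1+i}-f_{j_1+i+1}$. Lemma \ref{l-samp}(i) gives $X(b_0)\ls I(b_0)$, so the cost is $\ls Y$. In particular $f_j$ converges uniformly. Its limit has spectrum in $\{0\}$ and is therefore constant.
\end{proof}

\section{Necessity of the oscillation condition}\label{s4}

In this section $T:=[b,P]$. In Subsections \ref{s4.1} and \ref{s4.3}, $\Om$ is a bounded Lipschitz domain. Subsection \ref{s4.2} uses only \eqref{e-mink}.

\subsection{Lower estimates}\label{s4.1}
Let $\sigma$ be the surface measure on $\partial\Om$, and let $\nu(\om)$ be the outer unit normal, defined at the points where $\partial\Om$ is differentiable. For each unit vector $e$, the divergence theorem gives $\int(\om\cdot e)(\nu(\om)\cdot e)\,d\sigma=|\Om|>0$. So the essential range of $\nu$ spans $\R^n$. Hence there are $c_1>0$ and sets $E_1^0,\dots,E_n^0\subset\partial\Om$ of positive measure such that \eqref{e-indep} holds for $\nu_l=\nu(\om_l)$ whenever $\om_l\in E_l^0$.

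Let $m\ge4$ be an integer. \emph{Implicit constants will not depend on $m$.} By differentiability and Egorov's theorem, there are an integer $j_0=j_0(m)\ge m+4$ and sets $E_l\subset E_l^0$, with $\sigma(E_l)\ge\sigma(E_l^0)/2$, having the following property. If $\om\in E:=\bigcup_lE_l$, $j\ge j_0$ and $|\xi-\om|\le2^{m+3-j}$, then
\[
(\xi-\om)\cdot\nu(\om)\le-2^{-j}\ \Longrightarrow\ \xi\in\Om,\qquad
(\xi-\om)\cdot\nu(\om)\ge2^{-j}\ \Longrightarrow\ \xi\notin\Om.
\]
For such $\om$ and $j$, consider the boxes
\[
R^\pm_{j,\om}:=\{\om+\eta'\pm s\nu(\om):\ \eta'\perp\nu(\om),\ |\eta'|\le3\cdot2^{m-j},\ 2\le2^js\le8\}.
\]
They lie within distance $2^{m+2-j}$ of $\om$, and
\begin{equation}\label{e-box}
R^-_{j,\om}\subset\Om,\qquad R^+_{j,\om}\subset\Om^c,\qquad
2^{-j}\le\dist(\cdot,\partial\Om)\le9\cdot2^{-j}\ \text{ on }R^\pm_{j,\om}.
\end{equation}

We attach wave packets to these boxes. Take radial $\phi_1,\phi_2\ge0$ in $C_c^\infty(\R^{n-1})$, supported in $\{|\zeta'|\le1\}$ and $\{|\zeta'|\le3\}$ respectively, with $\int\phi_1=1$ and $\phi_2=1$ on $\{|\zeta'|\le5/2\}$. Then $\phi:=\phi_1*\phi_2$ equals $1$ on $\{|\zeta'|\le3/2\}$. Define $u,v$ by
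\[
\hat u(\zeta)=\phi_1(\zeta')w(-\zeta_n),\qquad\hat v(\zeta)=\phi_2(\zeta')w(\zeta_n).
\]
Identify $\R^{n-1}$ isometrically with $\nu(\om)^\perp$ and put $A\zeta:=2^{m-j}\zeta'+2^{-j}\zeta_n\nu(\om)$. Then $\delta_j:=|\det A|=2^{-j}2^{(m-j)(n-1)}$. For $y\in\Z^n$ let
\[
u_y(x):=\delta_j^{1/2}e^{2\pi i\om\cdot x}u(A^{t}x-y/64),\qquad
v_y(x):=\delta_j^{1/2}e^{2\pi i\om\cdot x}v(A^{t}x-y/64).
\]
The operators $U_{j,\om}:e_y\mapsto u_y$ and $V_{j,\om}:e_y\mapsto v_y$ from $\ell^2(\Z^n)$ to $L^2$ have norm $\ls1$. Their ranges consist of functions with spectrum in $R^-_{j,\om}$ and $R^+_{j,\om}$, respectively.

For $g\in\uloc$ and $G:=g\circ(A^t)^{-1}$ we have
\begin{equation}\label{e-entry}
(gu_y,v_{y+d})_{L^2}=(G*\kappa_d)(y/64),\qquad\kappa_d(z):=u(-z)\overline{v(-z-d/64)}.
\end{equation}
Each $\kappa_d$ has spectrum in $\{|\zeta'|\le4,\ 4\le\zeta_n\le16\}$. For each $N$ the functions $\br d^N\kappa_d$ form a bounded set of Schwartz functions. Moreover $\hat\kappa_0(\zeta)=\phi(\zeta')\psi(\zeta_n)$. Put
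\[
\mu_\om(\eta):=\phi(2^{-m}\eta')\,\psi(\eta\cdot\nu(\om)),
\]
where $\eta'$ is the projection of $\eta$ on $\nu(\om)^\perp$. Lemma \ref{l-samp}(i) with $h=1/64$ gives
\begin{equation}\label{e-diag}
\sum_y\Phi\big(|(gu_y,v_y)_{L^2}|\big)\sim\delta_j\,I\big(\mu_\om(2^jD)g\big).
\end{equation}

We also need to select boundary points. For every $j\ge j_0$ and every bounded measurable $F\ge0$ on $E$, there is a $2^{m+4-j}$-separated set $\Gamma\subset E$ such that
\begin{equation}\label{e-net}
\delta_j\,\#\Gamma\ls2^{-j},\qquad2^{-j}\int_EF\,d\sigma\ls\delta_j\sum_{\om\in\Gamma}F(\om).
\end{equation}
Indeed, take a grid of side $r=2^{m+4-j}\le1$. At most $Cr^{1-n}$ of its cubes $R$ meet $\partial\Om$, and $\sigma(R\cap\partial\Om)\ls r^{n-1}$. In each $E\cap R$ of positive measure, pick a point where $F$ is at least its mean. Then keep the best of the $2^n$ parity classes of cubes.

Fix a smooth $\tilde\psi$ supported in $[3,32]$ and equal to $1$ near $[4,16]$.

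\begin{proposition}\label{p-scale}
Let $j\ge j_0$, let $g$ be bounded with spectrum in $B(2^{m-j})$, and suppose that $\beta:=\sup_{|\nu|=1}I(\tilde\psi(2^j\nu\cdot D)g)<\infty$. Then there is a finite $2^{m+4-j}$-separated set $\Gamma\subset E$ such that for every $\ep>0$,
\[
2^{-j}\int_EI\big(\psi(2^j\nu(\om)\cdot D)g\big)\,d\sigma(\om)\le C_\ep\sum_{\om\in\Gamma}\cN(V_{j,\om}^*\,g\,U_{j,\om})+\ep2^{-j}\beta,
\]
where $C_\ep$ is independent of $m$, $j$ and $g$.
\end{proposition}

\begin{proof}
The spectrum of $G$ lies in $\{|\zeta'|\le1\}$. Hence $\mu_\om(2^jD)g=\psi(2^j\nu(\om)\cdot D)g$, and $\tilde G:=\tilde\psi(D_n)G$ has spectrum in $[-32,32]^n$. Also $G*\kappa_d=\tilde G*\kappa_d$ and $I(\tilde G)\le\delta_j\beta$. By \eqref{e-entry} and Lemma \ref{l-samp},
\[
\sum_y\Phi\big(|(gu_y,v_{y+d})_{L^2}|\big)\le C_N\br d^{-N}\delta_j\beta.
\]
Let $F(\om)$ be the integrand in the statement. By \eqref{e-diag}, $F\ls\beta$. By \eqref{e-diag} and Lemma \ref{l-band},
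\[
\delta_jF(\om)\le C_\ep\,\cN(V_{j,\om}^*\,g\,U_{j,\om})+\ep\delta_j\beta.
\]
Sum over the set $\Gamma$ given by \eqref{e-net}, and adjust $\ep$.
\end{proof}

The frequencies of $b$ away from the origin are treated separately.

\begin{proposition}\label{p-high}
Let $J\ge1$ and $b^\sharp:=b-\va(2^JD)b$.
\begin{enumerate}
\item[(i)] If $\cA(b)<\infty$, then $X(b^\sharp)\le C_{J,\ep}\,\cN(T)+\ep\cA(b)$ for every $\ep>0$.
\item[(ii)] If $T\in S_q$ with $1\le q<\infty$, then $\sum_{Q\in\cD_0}\|b^\sharp\|_{L^2(Q)}^{q+1}<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof constants may depend on $J$. Let $\delta:=2^{-J}/(4\sqrt n)$, and let $e$ be one of the $2n$ signed coordinate vectors. Choose $\xi_e\in\Om$ with $\xi_e\cdot e>\sup_{\xi\in\Om}\xi\cdot e-\delta$. Choose a Schwartz function $f$ with $\hat f(\xi_e)=1$ and with spectrum in $\Om\cap\{|\xi-\xi_e|<\delta\}$. Let $\rho_e(\eta)\ge0$ be a smooth function of $\eta\cdot e$ that equals $0$ for $\eta\cdot e\le3\delta$ and $1$ for $\eta\cdot e\ge4\delta$.

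Since $\rho_e(\cdot-\xi_e)$ vanishes on $\Om$,
\[
F_y:=\rho_e(D-\xi_e)\big(bf(\cdot-y)\big)=\rho_e(D-\xi_e)T\big(f(\cdot-y)\big),\qquad y\in\Z^n.
\]
So the operator $Z:e_y\mapsto F_y$, with values in $\bigoplus_yL^2(Q_y)$, satisfies $s_l(Z)\ls s_l(T)$. The function $F_y$ does not change if $b$ is replaced by $\tilde b:=b-\va(D/\delta)b$. Hence \eqref{e-off} gives
\begin{equation}\label{e-Fy}
\|F_y\|_{L^2(Q_{y+d})}\ls\br d^{-N}\sum_z\br{z-y}^{-N}\|\tilde b\|_{L^2(Q_z)}.
\end{equation}
By Poisson summation, $\sum_ye^{2\pi i\xi_e\cdot y}f(x-y)=e^{2\pi i\xi_e\cdot x}$. It follows that
\begin{equation}\label{e-rec}
\|\rho_e(D)b\|_{L^2(Q_z)}\le\sum_d\|F_{z-d}\|_{L^2(Q_z)}.
\end{equation}
Moreover $\sum_e\rho_e(\eta)\ge1$ for $|\eta|\ge2^{-J}$. Thus $b^\sharp=\rho(D)\sum_e\rho_e(D)b$ with $\rho$ as in \eqref{e-X}, and it suffices to estimate each $\rho_e(D)b$.

(i) The multiplier $1-\va(D/\delta)$ annihilates the constant and all $b_i$ with $2^{-i}\le\delta$ in any decomposition of $b$. So $X(\tilde b)\ls\cA(b)$, by \eqref{e-X} and Lemma \ref{l-samp}(i). By \eqref{e-Fy} and Lemma \ref{l-sum}(ii), Lemma \ref{l-band} applies to $Z$ with $\beta=\cA(b)$. By \eqref{e-rec} and Lemma \ref{l-sum}(iii),
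\[
X(\rho_e(D)b)\ls\sum_d\br d^{(n+1)p_1}\Sigma(d),
\]
and (i) follows.

(ii) Since $q\ge1$, we have $\sum_y\|F_y\|^q_{L^2(Q_{y+d})}\le\|Z\|_{S_q}^q$ for each $d$. Since $\tilde b\in\uloc$, \eqref{e-Fy} shows that $\sup_y\|F_y\|_{L^2(Q_{y+d})}$ decays rapidly in $d$. Hence the $\ell^{q+1}$ norms in $y$ are summable in $d$, and \eqref{e-rec} gives (ii).
\end{proof}

The next statement supplies the finiteness needed for absorption.

\begin{proposition}\label{p-apriori}
If $T\in S_q$ with $1\le q<\infty$, then $\cA_\Psi(b)<\infty$ for $\Psi(s)=s^{q+1}$.
\end{proposition}

\begin{proof}
Fix $m$ with $2^m\ge16/c_1$. Let $j\ge j_0$ and let $\Gamma\subset E$ be $2^{m+4-j}$-separated. The boxes $R^\pm_{j,\om}$, $\om\in\Gamma$, are disjoint, and $(bu_y,v_y)_{L^2}=(Tu_y,v_y)_{L^2}$ by \eqref{e-box}. The $\ell^q$ norm of the diagonal of a matrix is at most its $S_q$ norm. So \eqref{e-diag} gives
\[
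\delta_j\sum_{\om\in\Gamma}\|\mu_\om(2^jD)b\|_{L^q}^q\ls\|T\|_{S_q}^q .
\]
In particular the summand is a bounded function of $\om\in E$. The same holds for $\bar b$. By \eqref{e-net},
\[
2^{-j}\int_E\|\mu_\om(\pm2^jD)b\|_{L^q}^q\,d\sigma(\om)\ls\|T\|_{S_q}^q.
\]
Multiply by $j^{-2}$ and sum over $j$. We find $\om_l\in E_l$ and $K<\infty$ such that $\|\mu_{\om_l}(\pm2^jD)b\|_{L^q}^q\le Kj^22^j$ for all $j\ge j_0$ and all $l$.

Given $\eta\ne0$, choose $l$ with $|\eta\cdot\nu(\om_l)|\ge c_1|\eta|$ and $r\in\Z$ with $4<2^r|\eta\cdot\nu(\om_l)|<16$. Then $2^r|\eta|\le2^m$, so $\mu_{\om_l}(\pm2^r\eta)>0$ for one sign. Consequently, for some $r_0$ and some $\rho\in C_c^\infty$,
\[
\va(\eta)-\va(2\eta)=\rho(\eta)\sum_{l,\pm}\ \sum_{|r|\le r_0}\mu_{\om_l}(\pm2^r\eta).
\]
By Young's inequality, $\|\Delta_jb\|_{L^q}^q=O(j^22^j)$ for $j\ge J:=j_0+r_0$. By Bernstein's inequality, $\|\Delta_jb\|_\infty^q=O(j^22^{-j(n-1)})$. Hence $\sum_{j\ge J}2^{-j}\|\Delta_jb\|_{L^{q+1}}^{q+1}<\infty$, and $\va(2^jD)b$ converges uniformly to a constant. Take $b_0=b^\sharp$, $b_{j-1}=\Delta_jb$ for $j\ge J$, and $b_i=0$ otherwise, and use Proposition \ref{p-high}(ii).
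\end{proof}

\subsection{Upper estimates}\label{s4.2}
The following lemma is a variant of the Birman--Solomyak estimate \cite{BS}.

\begin{lemma}\label{l-BS}
Assume \eqref{e-mink}.
\begin{enumerate}
\item[(i)] If $W\subset\Om$ and $f\in\uloc$, then $\cN(f\chi_W(D))\ls|W|^{\gamma/2}X(f)$.
\item[(ii)] Let $j>i\ge1$ and $W\subset\{\dist(\cdot,\partial\Om)\le9\cdot2^{-j}\}$. If $f$ is bounded with spectrum in $B(2^{-i})$, then $\cN(f\chi_W(D))\ls2^{-\gamma(j-i)/2}\,2^{-i}I(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ and $R$ be cubes with centers $c_Q,c_R$ and $l_Ql_R=1$. Up to unitary factors, $f\chi_Q\,\chi_{W\cap R}(D)$ has the kernel $f(x)e^{2\pi i(x-c_Q)\cdot(\xi-c_R)}$ on $Q\times(W\cap R)$. Expanding the exponential in a power series writes it as a sum of rank one kernels with factorially decreasing norms. Thus
\[
\|f\chi_Q\,\chi_{W\cap R}(D)\|_{S_\gamma}\ls\|f\|_{L^2(Q)}|W\cap R|^{1/2}.
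\]
If $Q\in\cD_i$ and $W$ is covered by at most $K$ dyadic cubes of side $2^{-i}$, H\"older's inequality gives
\[
\|f\chi_Q\,\chi_W(D)\|_{S_\gamma}^\gamma\ls K^{1-\gamma/2}|W|^{\gamma/2}\|f\|_{L^2(Q)}^\gamma.
\]

In (i) we take $i=0$, $K\ls1$ and $x_Q:=\|f\|_{L^2(Q)}$. In (ii) we take $x_Q:=\sup_Q|f|$. Here \eqref{e-mink} gives $K\ls2^{i(n-1)}$ and $|W|\ls2^{-j}$, so the last bound is $\ls2^{i(n-1)}2^{-\gamma(j-i)/2}x_Q^\gamma$.

In both cases, the part of $f$ on the cubes with $x_Q\le t$ gives an operator of norm $\ls t$. In (i) this follows from the inequality $\sum_{Q\in\cD_0}\sup_Q|g|^2\ls\|g\|_{L^2}^2$ for $g$ with spectrum in $\overline\Om$. Now apply Lemma \ref{l-sum}(i), and in case (ii) also Lemma \ref{l-samp}(i).
\end{proof}

\begin{proposition}\label{p-tail}
Assume \eqref{e-mink}. Let $W_j^-\subset\Om$ and $W_j^+\subset\Om^c$, $j\in\Z$, be pairwise disjoint measurable sets, possibly empty, such that $2^{-j}\le\dist(\cdot,\partial\Om)\le9\cdot2^{-j}$ on $W_j^\pm$. Put $\Pi_j^\pm:=\chi_{W_j^\pm}(D)$. For a decomposition of finite cost $\bA$ and $m\ge1$, the operator
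\[
T_m:=\sum_{i\ge1}\ \sum_{\max\{j,j'\}\ge i+m}\Pi^+_{j'}\,b_i\,\Pi^-_j
\]
satisfies $\cN(T_m)\ls2^{-\gamma m/8}\bA$. Moreover,
\begin{equation}\label{e-vanish}
\Pi^+_{j'}\,b_i\,\Pi^-_j=0\qquad\text{if }i\ge1\text{ and }\min\{j,j'\}\le i.
\end{equation}
\end{proposition}

\begin{proof}
A segment from $W_j^-$ to $W^+_{j'}$ meets $\partial\Om$. Hence these sets are at distance at least $2^{-j}+2^{-j'}$, which gives \eqref{e-vanish}. We may therefore sum the series in the form
\[
T_m=\sum_{r,r'\ge1,\ \max\{r,r'\}\ge m}T_{r,r'},\qquad T_{r,r'}:=\sum_{i\ge1}\Pi^+_{i+r'}\,b_i\,\Pi^-_{i+r}.
\]
Each $T_{r,r'}$ is an orthogonal direct sum. Apply Lemma \ref{l-BS}(ii) to $b_i\Pi^-_{i+r}$ if $r\ge r'$, and to $\bar b_i\Pi^+_{i+r'}$ otherwise. This yields $\cN(T_{r,r'})\ls2^{-\gamma\max\{r,r'\}/2}\bA$. In particular the series converges in norm. It remains to use Lemma \ref{l-sum}(iii) with the weights $2^{-\gamma\max\{r,r'\}/(4p_1)}$.
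\end{proof}

\begin{lemma}\label{l-line}
Fix a smooth $\rho$ supported in $\{3\le|s|\le32\}$. Let $h_i$, $i\ge0$, be bounded with spectrum in $B(2^{1-i})$, and let $\sum h_i$ converge uniformly. For every unit vector $\nu$ and every $j\ge1$,
\[
2^{-j}I\Big(\rho(2^j\nu\cdot D)\sum_ih_i\Big)\ls\sum_{0\le i<j}2^{-\gamma(j-i)/2}\,2^{-i}I(h_i).
\]
\end{lemma}

\begin{proof}
The terms with $i\ge j$ vanish. For $i<j$, Lemma \ref{l-samp}(ii) with $d=1$ gives $I(\rho(2^j\nu\cdot D)h_i)\ls2^{(j-i)(1-\gamma)}I(h_i)$. Now use \eqref{e-geom} with $\eta=\gamma/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t-nec}}\label{s4.3}
Assume $\cN(T)<\infty$. We first show that
\begin{equation}\label{e-goal}
\cA(b)\ls\cN(T)\qquad\text{provided that }\cA(b)<\infty.
\end{equation}
Fix a decomposition of $b$ of finite cost $\bA$. Let $\ep>0$ and $m\ge4$, to be chosen later, and let $j_0$ and $E$ be as in Subsection \ref{s4.1}.

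For $j\ge j_0$ put $g_j:=\sum_{i>j-m}b_i$. This function is bounded and has spectrum in $B(2^{m-j})$. By Lemma \ref{l-line}, the numbers $\beta_j:=\sup_{|\nu|=1}I(\tilde\psi(2^j\nu\cdot D)g_j)$ satisfy
\begin{equation}\label{e-beta}
\sum_{j\ge j_0}2^{-j}\beta_j\ls\bA.
\end{equation}
Let $\Gamma_j$ be the set given by Proposition \ref{p-scale} for $g_j$.

\medskip\noindent\textbf{Step 1. Reduction to a block diagonal operator.}
Let $\mathcal J$ consist of the integers $j\ge j_0$ in one residue class modulo $m$. Put $W_j^\pm:=\bigcup_{\om\in\Gamma_j}R^\pm_{j,\om}$ for $j\in\mathcal J$, and $W_j^\pm:=\emptyset$ otherwise. All these boxes are disjoint, by \eqref{e-box} and the separation of $\Gamma_j$. Hence the row operators
\[
U:=(U_{j,\om})_{j\in\mathcal J,\,\om\in\Gamma_j},\qquad V:=(V_{j,\om})_{j\in\mathcal J,\,\om\in\Gamma_j}
\]
have norm $\ls1$. Since $PU=U$ and $PV=0$, we have $V^*TU=V^*bU$ and $V^*U=0$.

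With $T_m$ as in Proposition \ref{p-tail}, put
\[
Z:=V^*TU-V^*b_0U-V^*T_mU.
\]
The block of $Z$ in row $(j',\om')$ and column $(j,\om)$ is
\[
\sum_{i>\max\{j,j'\}-m}V_{j',\om'}^*\,b_i\,U_{j,\om}.
\]
If $j\ne j'$, then $|j-j'|\ge m$. So $i>\min\{j,j'\}$ in this sum, and it vanishes by \eqref{e-vanish}. If $j=j'$ and $\om\ne\om'$, the boxes $R^-_{j,\om}$ and $R^+_{j,\om'}$ are at distance at least $2^{m+3-j}>2^{-i}$, and the sum vanishes again. Thus $Z$ is the direct sum of the operators $V^*_{j,\om}g_jU_{j,\om}$.

Since $|\bigcup_jW_j^-|\ls2^{-j_0}\le2^{-m}$, Lemma \ref{l-BS}(i) gives $\cN(b_0U)\ls2^{-\gamma m/2}\bA$. By Proposition \ref{p-tail}, $\cN(Z)\ls\cN(T)+2^{-\gamma m/8}\bA$. Adding the $m$ residue classes, we obtain
\begin{equation}\label{e-blocks}
\sum_{j\ge j_0}\sum_{\om\in\Gamma_j}\cN(V^*_{j,\om}\,g_j\,U_{j,\om})\ls m\,\cN(T)+m2^{-\gamma m/8}\bA.
\end{equation}

\medskip\noindent\textbf{Step 2. Choice of directions.}
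Put
\[
Y:=C_\ep m\,\cN(T)+\big(C_\ep m2^{-\gamma m/8}+\ep\big)\bA,
\]
where $C_\ep\ge1$ is the constant of Proposition \ref{p-scale}. That proposition, \eqref{e-beta} and \eqref{e-blocks} give
\[
\int_E\sum_{j\ge j_0}2^{-j}I\big(\psi(2^j\nu(\om)\cdot D)g_j\big)\,d\sigma(\om)\ls Y.
\]
We may repeat the argument for $\bar b$ and the conjugate decomposition, since $[\bar b,P]=-T^*$. This gives the same bound with $\psi(-2^j\nu(\om)\cdot D)$. As $\sigma(E_l)\ge\sigma(E_l^0)/2$, there are $\om_l\in E_l$ whose normals $\nu_l$ satisfy \eqref{e-indep} and
\begin{equation}\label{e-good}
\sum_{l,\pm}\sum_{j\ge j_0}2^{-j}I\big(\psi(\pm2^j\nu_l\cdot D)g_j\big)\ls Y.
\end{equation}

\medskip\noindent\textbf{Step 3. Absorption.}
Let $f:=\va(2^{j_0}D)b$ and $b^\sharp:=b-f$. For $j<j_0$ we have $\psi(\pm2^j\nu_l\cdot D)f=0$. For $j\ge j_0$, the identity $f=\va(D)(b-b^\sharp)$ reads
\[
f=c+g_j+\Big(\va(D)b_0+\sum_{1\le i\le j-m}b_i\Big)-\va(D)b^\sharp.
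\]
Insert this in Proposition \ref{p-dir}. The constant contributes nothing, and $g_j$ is controlled by \eqref{e-good}. By Lemma \ref{l-line} and \eqref{e-X}, the bracket contributes $\ls2^{-\gamma m/2}\bA\le Y$, and the last term contributes $\ls X(b^\sharp)$. Since $\cA(b)\ls\cA(f)+X(b^\sharp)$, we conclude that
\[
\cA(b)\le C_0\big(Y+X(b^\sharp)\big),
\]
where $C_0$ is independent of $\ep$ and $m$.

Choose first $\ep$ and then $m$ so that $C_0(C_\ep m2^{-\gamma m/8}+\ep)\le1/4$. This fixes $j_0$. Proposition \ref{p-high}(i) with $J=j_0$ gives $C_0X(b^\sharp)\le C\cN(T)+\bA/4$. Therefore $\cA(b)\le C\cN(T)+\bA/2$, with $C$ independent of the decomposition. Taking the infimum over $\bA$ proves \eqref{e-goal}.

\medskip\noindent\textbf{Step 4. Removal of the finiteness assumption.}
For $t>0$ let
\[
\Phi_t(s):=\Phi(s)\min\{1,s/t\}^{p_1+1}.
\]
This function is of type $(p_0,2p_1+1)$, and $\Phi_t(s)\le\Phi(t)(s/t)^{p_1+1}$. Since $T\in S_{p_1}$, Proposition \ref{p-apriori} shows that $\cA_{\Phi_t}(b)<\infty$. By Theorem \ref{t-osc} and \eqref{e-goal},
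\[
\cO_{\Phi_t}(b)\ls\cA_{\Phi_t}(b)\ls\cN_{\Phi_t}(T)\le\cN_\Phi(T),
\]
uniformly in $t$. Letting $t\to0$, we obtain the theorem by monotone convergence. \qed

\section{Schatten class estimates for commutators}\label{s5}

We now deduce Theorem \ref{t-suf} from the upper estimates of Subsection \ref{s4.2}, and then prove the two corollaries.

\subsection{Proof of Theorem \ref{t-suf}}
By Theorem \ref{t-osc} and \eqref{e-hankel}, it suffices to show that $\cN(H_b)\ls\bA$ for every decomposition of finite cost $\bA$. We have $H_c=0$, and $\cN(H_{b_0})\ls X(b_0)$ by Lemma \ref{l-BS}(i).

Let $f:=\sum_{i\ge1}b_i$. Let $W_j^-$ and $W_j^+$ be the parts of $\Om$ and $\Om^c$ on which $2^{-j}\le\dist(\cdot,\partial\Om)<2^{1-j}$. By \eqref{e-mink}, these sets cover $\R^n$ up to a null set. By \eqref{e-vanish}, $H_f$ has the same blocks as the operator $T_1$ of Proposition \ref{p-tail}. Hence $H_f=T_1$ and $\cN(H_f)\ls\bA$. \qed

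\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c-sp}]
Part (i) is the case $\Phi(s)=s^p$ of Theorems \ref{t-nec} and \ref{t-suf}.

For (ii), choose $1/k<p_0<p<p_1$, and apply both theorems to $\Phi(s)=\min\{(s/t)^{p_0},(s/t)^{p_1}\}$ for each $t>0$. For any numbers $x_i\geq0$ with weights $w_i\geq0$,
\[
\sum_{x_i>t}w_i\le\sum_iw_i\Phi(x_i)\ls t^{-p}\sup_{s>0}s^p\sum_{x_i>s}w_i,
\]
and (ii) follows.

For (iii), take $\Phi(s)=s^p$, so that $\|[b,P]\|_{S_p}^p\sim\cA(b)$. The choice $b_0=b-\va(4D)b$, $b_i=\Delta_{i+1}b$ shows that $\cA(b)$ is at most a multiple of the right side of \eqref{e-besov}.

Conversely, let $p>(n-1)/n$. We may take $\gamma>(n-1)/n$ in Section \ref{s2}. For a decomposition of finite cost, $b-\va(D)b=b_0-\va(D)b_0$, which is controlled by \eqref{e-X}. Next, $\Delta_jb=\sum_{0\le i\le j}\Delta_jh_i$, where $h_0:=\va(D/2)b_0$ and $h_i:=b_i$ for $i\ge1$. As in \eqref{e-X}, $I(h_0)\ls X(b_0)$. By Lemma \ref{l-samp}(ii) with $d=n$ and \eqref{e-geom},
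\[
2^{-j}I(\Delta_jb)\ls\sum_{0\le i\le j}2^{(j-i)(\eta+n(1-\gamma)-1)}\,2^{-i}I(h_i).
\]
The exponent is negative for small $\eta$. Summing over $j$ proves \eqref{e-besov}.

Finally, let $b$ be a Schwartz function with $\int b\ne0$. Then $\cA(b)\le X(b)<\infty$, so $[b,P]\in S_p$ for all $p>0$. On the other hand, $2^{jn}(\Delta_jb)(2^jx)$ converges pointwise to a nonzero Schwartz function. By Fatou's lemma, $\|\Delta_jb\|_{L^p}^p\ge c\,2^{jn(1-p)}$ for some $c>0$ and all large $j$. So the last series in \eqref{e-besov} diverges when $p\le(n-1)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-ent}]
Let $b=\chi_F$. Then $H_b^*H_b=PbP-(PbP)^2$, and $PbP$ has the same nonzero eigenvalues as $\chi_FP\chi_F$. Moreover $h_\alpha(t)\sim\Phi(\sqrt{t(1-t)})$ on $[0,1]$, where $\Phi(s)=s^{2\min\{\alpha,1\}}$ if $\alpha\ne1$, and $\Phi(s)=s^2\log(e+1/s)$ if $\alpha=1$. The latter function is of type $(1,2)$. By Theorems \ref{t-nec} and \ref{t-suf}, $S_\alpha(F)\sim\cO_\Phi(\chi_F)$ for a suitable $k=k(\alpha)$.

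Clearly $o(Q)\ls1$, and $o(Q)=0$ unless the density of $F$ in $3Q$ lies in $(\lambda,1-\lambda)$. For $l_Q=1$ we use here that this density is a multiple of $3^{-n}$. It remains to show that $o(Q)\gtrsim1$ when the density does lie in that interval.

Let $\pi$ attain $\ep:=a^k_\lambda(\chi_F;3Q)\ls o(Q)$, and suppose that $\ep$ is small. Then $|\pi(1-\pi)|\le2\ep$ on at least half of $3Q$. By \eqref{e-remez}, $|\pi(1-\pi)|\ls\ep$ on all of $3Q$. Since $3Q$ is connected, either $|\pi|<1/4$ on $3Q$ or $|1-\pi|<1/4$ on $3Q$. Accordingly, either $F\cap3Q$ or $3Q\setminus F$ is contained in $\{x\in3Q:|\chi_F-\pi|>\ep\}$. This set has measure at most $\lambda|3Q|$, which contradicts the assumption on the density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} K. Bampouras and K.-M. Perfekt, Besov spaces and Schatten class Hankel operators for Hardy and Paley--Wiener spaces in higher dimensions, arXiv:2409.04184.

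\bibitem{Bessonov} R. V. Bessonov, Schatten properties of Toeplitz operators on the Paley--Wiener space, Ann. Inst. Fourier 68 (2018), 195--215.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Estimates of singular numbers of integral operators, Russian Math. Surveys 32 (1977), 15--89.

\bibitem{BSbook} M. Sh. Birman and M. Z. Solomyak, Spectral Theory of Self-Adjoint Operators in Hilbert Space, Reidel, Dordrecht, 1987.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, Math. USSR Izv. 7 (1973), 345--356.

\bibitem{DP} R. A. DeVore and V. A. Popov, Interpolation of Besov spaces, Trans. Amer. Math. Soc. 305 (1988), 397--414.

\bibitem{Fefferman} C. Fefferman, The multiplier problem for the ball, Ann. of Math. 94 (1971), 330--336.

\bibitem{GWY} W. Guo, H. Wu and D. Yang, A revisit on the compactness of commutators, Canad. J. Math. 73 (2021), 1667--1697.

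\bibitem{HN} L. I. Hedberg and Yu. Netrusov, An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation, Mem. Amer. Math. Soc. 188 (2007), no. 882.

\bibitem{JW} S. Janson and T. H. Wolff, Schatten classes and commutators of singular integral operators, Ark. Mat. 20 (1982), 301--310.

\bibitem{KL} A. Kulikov and M. Dam Larsen, Sharp estimates for eigenvalues of localization operators with applications to area laws, arXiv:2603.23832.

\bibitem{LSS} H. Leschke, A. V. Sobolev and W. Spitzer, Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof, Phys. Rev. Lett. 112 (2014), 160403.

\bibitem{MRS} F. Marceca, J. L. Romero and M. Speckbacher, Eigenvalue estimates for Fourier concentration operators on two domains, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{Peller} V. V. Peller, Hankel Operators and Their Applications, Springer, New York, 2003.

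\bibitem{Peng} L. Peng, Hankel operators on the Paley--Wiener space in $\R^d$, Integral Equations Operator Theory 12 (1989), 567--591.

\bibitem{Plunge} Plunge bounds for Fourier concentration on Minkowski regular domains, preprint, arXiv:2612.33822.

\bibitem{Rochberg} R. Rochberg, Toeplitz and Hankel operators on the Paley--Wiener space, Integral Equations Operator Theory 10 (1987), 187--235.

\bibitem{RS} R. Rochberg and S. Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, J. Funct. Anal. 86 (1989), 237--306.

\bibitem{Runovskii} K. V. Runovskii, On families of linear polynomial operators in $L_p$-spaces, $0<p<1$, Russian Acad. Sci. Sb. Math. 78 (1994), 165--173.

\bibitem{Semmes} S. Semmes, Trace ideal criteria for Hankel operators, and applications to Besov spaces, Integral Equations Operator Theory 7 (1984), 241--281.

\bibitem{Sobolev} A. V. Sobolev, On the Schatten--von Neumann properties of some pseudo-differential operators, J. Funct. Anal. 266 (2014), 5886--5911.

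\bibitem{Stromberg} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, Indiana Univ. Math. J. 28 (1979), 511--544.

\end{thebibliography}
\end{document}
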